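\documentclass[11pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,noend]{algorithm2e}
\usepackage[round]{natbib}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\E}{\mathbb{E}}

\title{Learning latent tree models with one random pivot at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the recovery of a semi-labeled tree from queries of the distances
between its $n$ observed nodes. Devroye, Lugosi and Zwiernik showed that
$O(\Delta n\log_\Delta n)$ queries suffice in expectation, where $\Delta$ is
the maximum degree. We give a short proof by analyzing a recursion similar to
quicksort. The probability that a given pair is queried can be computed exactly,
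and a telescoping sum then bounds the expected query complexity by
$\Delta n\log_\Delta n$. The algorithm does not need to know $\Delta$.
\end{abstract}

\section{Introduction}

A latent tree model is a graphical model on a tree in which some of the
variables are hidden. For Gaussian and binary variables, correlations multiply
along paths, so the negative logarithms of their absolute values are distances
in the tree \citep{pearl}. Learning the structure of the model then amounts to
recovering a tree from the distances between its observed nodes.

\subsection*{Structure learning}

Methods such as those of \citet{choi} use all pairwise distances.
\citet[Theorem~3.1]{DLZ} proved that a randomized algorithm needs only
$O(\Delta n\log_\Delta n)$ of them in expectation, where $n$ is the number of
observed nodes and $\Delta$ is the maximum degree. Their algorithm splits the
current set of nodes around $\Delta$ random pivots, refines the pieces by a
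second operation, and repeats the attempt until all pieces are smaller by a
factor of $\sqrt\Delta$. Small sets are handled separately. The analysis rests
on a tail bound for the largest gap between the pivots in a depth-first
ordering.

\subsection*{Our contributions}

We show that it is enough to split around one random pivot and recurse,
whatever the sizes of the pieces. The proof has two steps. First, a pair of
nodes is queried with probability exactly $2/(a+b)$, where $a$ and $b$ are the
sizes of their two branches at their lowest common ancestor. Second, these
probabilities are summed along the path from the root to a node, where their
upper bounds telescope. No balanced split, separator or tail bound is needed.

The result, Theorem~\ref{th:main}, covers all semi-labeled trees, all positive
edge lengths and all $\Delta$. Its bound is $\Delta n\log_\Delta n$, compared
with $19\Delta n\log_\Delta n$ in \citet[Theorem~4.2]{DLZ}. The proof is complete
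at the end of Section~\ref{sec:lemma} and uses no outside result. Since
\citet{DLZ} state their theorem for their own algorithm, Section~\ref{sec:orig}
adds a short proof for that algorithm too.

\section{Preliminaries and basic results}

\subsection{Semi-labeled trees and their branches}

Let $T=(V,E)$ be a finite tree with positive edge lengths and path metric $d$.
We call $T$ \emph{semi-labeled} if it comes with a set $W\subseteq V$ of
\emph{regular} nodes that contains every vertex of degree at most two. The
other vertices are \emph{latent}. We assume that $n=|W|\ge3$. The maximum
degree $\Delta$ then satisfies $2\le\Delta\le n$, because $T$ has at least
$\Delta$ leaves.

Root $T$ at any regular node $\rho$ and put $U=W\setminus\{\rho\}$. Write
$h(w)=d(\rho,w)$ for the \emph{depth} of $w$, and $u\wedge v$ for the lowest
common ancestor of $u$ and $v$. Then
\begin{equation}\label{eq:lca}
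h(u\wedge v)\;=\;\tfrac12\bigl(h(u)+h(v)-d(u,v)\bigr).
\end{equation}

Let $U_w$ be the set of nodes of $U$ in the subtree rooted at $w$. The
\emph{branches at $w$} are the sets $U_c$, where $c$ is a child of $w$, together
with the singleton $\{w\}$ if $w\in U$. They are nonempty and partition $U_w$.
Two facts follow from the definitions.
\begin{enumerate}
\item[(B1)] There are at most $\Delta$ branches at any vertex. There are at
least two at any vertex that is neither $\rho$ nor a leaf.
\item[(B2)] Distinct nodes $u,v\in U_w$ satisfy $u\wedge v=w$ if they lie in
different branches at $w$, and $h(u\wedge v)>h(w)$ if they lie in the same one.
\end{enumerate}
For (B1), note that $\rho\notin U$, that every other vertex has at most
$\Delta-1$ children, and that a latent vertex has at least two.

\subsection{Recovering a tree from a tree metric}

An algorithm knows $W$ and may query $d(u,v)$ for $u,v\in W$. It must output $T$
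with its edge lengths and the labels of its regular nodes. Its \emph{query
complexity} is the number of queries it makes. The order $\Delta n\log_\Delta n$
is optimal: see \citet{king}, and \citet{BG} for randomized algorithms when $n$
is large relative to $\Delta$.

Several deterministic methods attain this order by inserting nodes one at a
time. \citet{brodal} maintain a balanced separator tree and use queries on
triples of leaves. \citet{BG} search with centroids in trees with unit lengths
and no latent vertices. When $W$ is the set of leaves, \citet{gardiner} obtain
the bound for the algorithm of \citet{hein} by determining the smallest trees
with a given insertion cost. Their result extends to semi-labeled trees if one
attaches a pendant leaf to each regular node.

Our algorithm belongs to the divide-and-conquer family. Splitting along a path
goes back at least to \citet{CR}, and the step we use is essentially the
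operation \textsc{basic} of \citet{DLZ}. For binary trees, random pivots give
$O(n\log n)$ queries in the work of \citet{EK} and \citet{afshar} on triple
queries, and of \citet{AKT} on ultrametrics. The last of these is closest to
our algorithm, as it also uses a single pivot. All three analyses show that a
split is balanced with constant probability.

We count pairs instead, as in the textbook analysis of quicksort
\citep[Chapter~1]{MR}. The base $\Delta$ of the logarithm comes from a concavity
inequality that \citet{BG} use in nearly the same form. To our knowledge, what
is new is Lemma~\ref{lem:main} and the conclusion that the plain recursion has
optimal order for every $\Delta$.

\section{The new algorithm}

A \emph{bag with root $r$} is a nonempty union of branches at the vertex $r$.
For example, $U$ is a bag with root $\rho$. The algorithm grows a
\emph{skeleton}, the part of $T$ found so far. Given a bag, it picks a random
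\emph{pivot}, adds the path from the root of the bag to the pivot, and groups
the other nodes by the place where they leave this path.

\medskip
\begin{algorithm}[H]
\caption{Recovery by random pivots}\label{alg:tree}
Pick $\rho\in W$, and let the skeleton consist of $\rho$ alone\;
Query $h(v)=d(\rho,v)$ for all $v\in U$\;
Run \textsc{split}$(U,\rho)$ and return the skeleton\;
\BlankLine
\SetKwProg{Proc}{procedure}{:}{}
\Proc{\textsc{split}$(B,r)$}{
Draw a pivot $\alpha$ uniformly at random from $B$\;
Query $d(\alpha,v)$ for all $v\in B\setminus\{\alpha\}$, and compute
$h(\alpha\wedge v)$ by \eqref{eq:lca}\;
Let $t_0<\dots<t_k$ be the distinct values among $h(r)$ and
$h(\alpha\wedge v)$, $v\in B$\;
Attach a path $r=w_0,w_1,\dots,w_k$ to the skeleton, with $w_i$ at depth $t_i$\;
Give $w_k$ the label $\alpha$\;
\For{$i=0,\dots,k$}{
$B_i\leftarrow\{v\in B\setminus\{\alpha\}:\ h(\alpha\wedge v)=t_i\}$\;
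\lIf{$B_i\ne\emptyset$}{\textsc{split}$(B_i,w_i)$}
}
}
\end{algorithm}
\medskip

Every node of $U$ becomes a pivot exactly once and receives its label at that
time. If $\alpha=r$, then $k=0$ and no edge is added. Our main result is the
following.

\begin{thm}\label{th:main}
Let $T$ be a semi-labeled tree with $n\ge3$ regular nodes and maximum degree
$\Delta$. Algorithm~\ref{alg:tree} always recovers $T$, and its query complexity
$Z$ satisfies
$$
\E\{Z\}\;\le\;(n-1)\bigl(1+(\Delta-1)\log_\Delta(n-1)\bigr)
\;\le\;\Delta n\log_\Delta n .
$$
\end{thm}

We check correctness here and count queries in Section~\ref{sec:analysis}. Let
$T(B,r)$ be the union of the paths from $r$ to the nodes of $B$. Since all
leaves are regular, $T(U,\rho)=T$.

\begin{lem}\label{lem:correct}
If $B$ is a bag with root $r$, then \textsc{split}$(B,r)$ builds $T(B,r)$ with
its edge lengths and the labels of $B$.
\end{lem}

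\begin{proof}
Let $r=w_0,\dots,w_k=\alpha$ be the true path in $T$. It contains
$\alpha\wedge v$ for every $v\in B$. By (B2), the nodes
$v\in B\setminus\{\alpha\}$ with $\alpha\wedge v=w_i$ form the union of those
branches at $w_i$ that lie in $B$ and do not contain $\alpha$. For $0<i<k$,
every branch at $w_i$ lies in $B$, so this union is nonempty by (B1). Hence the
values $t_i$ are exactly the depths of $w_0,\dots,w_k$. The attached path is
therefore correct, and each nonempty $B_i$ is a bag with root $w_i$. The edges
of $T(B,r)$ are partitioned among this path and the trees $T(B_i,w_i)$, and the
claim follows by induction on $|B|$.
\end{proof}

\section{The query complexity}\label{sec:analysis}

\subsection{Proof of Theorem~\ref{th:main}}

Say that $u$ \emph{probes} $v$ if $v\ne u$ belongs to the bag from which $u$ is
drawn as the pivot. Let $Z_v$ be the number of nodes that probe $v$. Then
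$Z=n-1+\sum_{v\in U}Z_v$.

Fix $v\in U$, and let $\rho=w_0,\dots,w_k=v$ be the path to $v$. Put
$m_i=|U_{w_i}|$ for $0\le i\le k$ and $m_{k+1}=1$, so that the branch at $w_i$
containing $v$ has size $m_{i+1}$. Let $\mathcal A_i$ be the collection of the
other branches at $w_i$. Every $u\in U\setminus\{v\}$ lies in exactly one branch
$A$ of exactly one $\mathcal A_i$. By Lemma~\ref{lem:main} below, it probes $v$
with probability $1/(|A|+m_{i+1})$. Thus
$$
\E\{Z_v\}\;=\;\sum_{i=0}^k\ \sum_{A\in\mathcal A_i}\frac{|A|}{|A|+m_{i+1}} .
$$
The inner sum is at most $\Delta-1$, since by (B1) it has at most that many
terms. It is also at most $m_i/m_{i+1}-1$, since the sizes $|A|$ add up to
$m_i-m_{i+1}$. Now
$$
\min\{\Delta-1,\;x-1\}\;\le\;(\Delta-1)\log_\Delta x\qquad\text{for all }x\ge1,
$$
because the right side is concave and increasing, and equals $x-1$ at $x=1$ and
at $x=\Delta$. Therefore
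$$
\E\{Z_v\}\;\le\;(\Delta-1)\sum_{i=0}^k\log_\Delta\frac{m_i}{m_{i+1}}
\;=\;(\Delta-1)\log_\Delta(n-1).
$$
Summing over $v$ gives the first inequality of the theorem. The second follows
from $\log_\Delta n\ge1$. \hfill$\square$

\subsection{The main technical lemma}\label{sec:lemma}

\begin{lem}\label{lem:main}
Let $A$ and $A'$ be different branches at a vertex $w$, and let $u\in A$ and
$v\in A'$. Then $u$ probes $v$ with probability $1/(|A|+|A'|)$.
\end{lem}

\begin{proof}
A pivot $\beta\notin A\cup A'$ has the same lowest common ancestor,
$\beta\wedge w$, with all nodes of $A\cup A'$. So these nodes stay in a common
bag until one of them, say $\alpha$, is drawn as a pivot. Pivots are uniform in
their bags, so $\alpha$ is uniform on $A\cup A'$.

If $\alpha=u$, then $u$ probes $v$. If $\alpha=v$, then $v$ belongs to no later
bag. Otherwise $\alpha$ shares a branch with exactly one of $u$ and $v$. Then
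$h(\alpha\wedge u)\ne h(\alpha\wedge v)$ by (B2), and $u$ and $v$ go to
different bags for good. Hence $u$ probes $v$ if and only if $\alpha=u$.
\end{proof}

\begin{rem}
The lemma gives the exact value
$$
\E\{Z\}\;=\;n-1+\sum_{w\in V}\ \sum_{\{A,A'\}}\frac{2\,|A|\,|A'|}{|A|+|A'|},
$$
where the inner sum runs over unordered pairs of different branches at $w$. For
example, let $q=\Delta-1\ge2$, and join $\rho$ to the top of a complete $q$-ary
tree whose inner vertices are latent. Then
$\E\{Z\}=(n-1)\bigl(1+\frac{q-1}{2}\log_q(n-1)\bigr)$. So for large $\Delta$,
the bound of Theorem~\ref{th:main} is tight for this algorithm up to a factor of
about two.
\end{rem}

\section{The original algorithm}\label{sec:orig}

This section is not needed for Theorem~\ref{th:main}. It proves the same order
of growth for Algorithm~1 of \citet{DLZ} with parameter $\kappa=\Delta$. We keep
their division into rounds and replace their depth-first lemma by a count of
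disjoint subtrees.

In our notation, that algorithm starts from the bag $U$ and only uses bags $B$
whose root $r$ is not in $B$. Let $m=|B|$. If $m+1\le\Delta$, the bag is
\emph{small}, and $T(B,r)$ is read off from all distances in $B\cup\{r\}$.
Otherwise the algorithm makes a \emph{trial}, which has two stages.
\begin{enumerate}
\item Sample $\Delta$ nodes of $B$ without replacement. Each in turn, unless it
is already on the skeleton, serves as a pivot for its current bag
(\textsc{basic}). This is one step of \textsc{split}, except that all regular
nodes on the new path are labeled at once and leave their bags. They are the
nodes $v$ with $h(\alpha\wedge v)=h(v)$.
\item Cut each resulting bag, with root $w$ say, into its branches
(\textsc{explode}). To do so, pick a node $u$, split off all $v$ with
$h(u\wedge v)>h(w)$, and repeat.
\end{enumerate}
Independent trials are made until every resulting bag, counted with its root,
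has at most $x=(m+1)/\sqrt\Delta$ nodes. The skeleton of the last trial is kept,
and its bags are treated in the next round. Distances to a latent root $w$ are
deduced from earlier answers, as $d(w,v)=h(v)-h(w)$.

\begin{prop}
This algorithm recovers $T$, with expected query complexity at most
$49\,\Delta n\log_\Delta n$.
\end{prop}

\begin{proof}
The first stage is correct by the proof of Lemma~\ref{lem:correct}, and the
second by (B2). The same lemma shows that the distances in a small bag determine
its tree.

In one trial, a node takes part in at most $\Delta$ pivot steps and, by (B1), in
at most $\Delta$ passes of the second stage. Each time it accounts for at most
two queries, one to the chosen node and one to the root. So a trial costs at
most $4\Delta m$.

The bags produced by a trial are sets $U_c\subseteq B$ that contain no sampled
node. Call $U_c\subseteq B$ \emph{large} if $|U_c|\ge\lfloor x\rfloor$, that is,
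if $|U_c|+1>x$. The trial succeeds if the sample meets every inclusion-minimal
large set, and these sets are disjoint. Since $x\ge(\Delta+1)/\sqrt\Delta\ge2$,
each has at least $2x/3\ge pm$ nodes, where $p=2/(3\sqrt\Delta)$. There are thus
at most $1/p$ of them. Using $e^y\ge ey$, the trial fails with probability at
most
$$
\frac{(1-p)^\Delta}{p}\;\le\;\frac{e^{-p\Delta}}{p}\;\le\;\frac{1}{ep^2\Delta}
\;=\;\frac{9}{4e}\;<\;\frac56 .
$$
The expected cost of all trials on $B$ is therefore at most $24\Delta m$.

The bags of one round are disjoint, and their sizes, roots included, shrink by a
factor of at least $\sqrt\Delta$ per round. Hence trials occur in at most
$2\log_\Delta n$ rounds, each of expected cost at most $24\Delta n$. The small
bags are disjoint too, and each costs $\binom{m+1}{2}\le\Delta m/2$, which adds
at most $\Delta n/2$.
\end{proof}

\end{document}
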